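\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\TT{\mathbb{T}}
\def\GG{\mathcal{G}}
\def\ZZ{\mathcal{Z}}
\def\wh{\widehat}

\begin{document}

\title{The optimal zero-free region implied by Richert's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ford deduced from Richert's bound a Korobov--Vinogradov zero-free region with constant $0.05507B^{-2/3}$. We obtain $0.09B^{-2/3}$ for Beurling zeta functions in general. We also identify the best possible constant as the value of an extremal problem for entire functions, and construct a system of Beurling primes that attains it.
\end{abstract}

\maketitle

\section{Introduction}

The Korobov--Vinogradov zero-free region is derived from an estimate of Richert \cite{Ri},
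\begin{equation}\label{eq:Richert}
|Z(\sigma+it)|\le A|t|^{B(1-\sigma)^{3/2}}\log^{2/3}|t|
\qquad(|t|\ge3,\ \sigma_0\le\sigma\le1).
\end{equation}
For $Z=\zeta$ and $\sigma_0=\frac12$, Ford \cite{F2} proved this with $B=4.45$, and Bellotti \cite{Be} with $B=4.43795$. Combined with the Euler product, \eqref{eq:Richert} excludes zeros $\beta+it$ with $|t|$ large and
\begin{equation}\label{eq:VK}
1-\beta\le c\,\lam(|t|),\qquad
\lam(t)=\frac{B^{-2/3}}{(\log t)^{2/3}(\log\log t)^{1/3}}.
\end{equation}
Table 1 lists values of $c$ for which this deduction has been made. The last, which corresponds to the constant $48.1588$ for $B=4.45$, is the largest we know of.

\begin{table}[h]
\begin{tabular}{|c|l|}\hline
$c$ & Reference\\ \hline
$\approx0.0269$ & Heath-Brown \cite{HB1}\\
$0.05507$ & Ford \cite[Theorem 1]{F}\\
$\approx0.0562$ & Mossinghoff, Trudgian and Yang \cite{MTY}\\ \hline
\end{tabular}
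\smallskip
\caption{}
\end{table}

For $\zeta(s)$ itself these regions were superseded in 2026, first by the zero-free half-plane $\sigma>7/8$ of \cite{O}, and then by the formally verified proof of the Riemann hypothesis due to Alp\"oge and Claude (see \cite{Ba}). We prove nothing new about the zeros of $\zeta(s)$. Our subject is the implication from \eqref{eq:Richert} to \eqref{eq:VK}. Its natural setting is the following class of Beurling zeta functions, which contains $\zeta(s)$ but also has members with no zero-free half-plane $\sigma>1-\delta$.

\begin{definition}
For $B>0$, let $\ZZ(B)$ consist of the functions
$$Z(s)=\exp\Bigl(\int_1^\infty x^{-s}\,d\Pi(x)\Bigr)\qquad(\sigma>1),$$
with $d\Pi$ a non-negative measure on $(1,\infty)$ and the integral convergent, which have two further properties. First, $(s-1)Z(s)$ continues holomorphically to $s=1$ and is non-zero there. Second, for some $A$ and some $\sigma_0<1$, $Z$ continues holomorphically to $\sigma\ge\sigma_0$, $|t|\ge3$ and satisfies \eqref{eq:Richert}.
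\end{definition}

For the order of magnitude of zero-free regions in the Beurling setting, see \cite{DMV}, \cite{Br} and \cite{BR}. We are concerned with the constant.

\begin{theorem}\label{thm1}
If $Z\in\ZZ(B)$ and $|t|$ is sufficiently large, then $Z(\beta+it)\ne0$ for
$$1-\beta\le\frac{0.09\,B^{-2/3}}{(\log|t|)^{2/3}(\log\log|t|)^{1/3}}.$$
\end{theorem}

Our main result identifies the best constant. Write $\TT=\mathbb R/2\pi\mathbb Z$ and $\wh a(w)=\int_0^\infty a(y)e^{-wy}\,dy$. For $-1\le x\le1$ put
\begin{equation}\label{eq:T}
T(x)=\bigl(\tfrac92(1-x)\bigr)^{1/3}=\inf_{a>0}\frac{a^{3/2}+\frac23(1-x)}{a}.
\end{equation}

\begin{definition}
Let $\GG(\tau)$ be the set of entire functions $G$ of exponential type at most $\tau$ which, in $\Re w>0$, have no zeros and satisfy $-G'/G=\wh m$ for a measurable $m$ with $|m|\le1$.

A family $(G_j)_{j\ge1}$ is \emph{admissible} if there are probability measures $\mu$ and $\nu_y$ $(y>0)$ on $\TT$ such that, for every $j$, we have $G_j\in\GG(T(x_j))$ and $-G_j'/G_j=\wh m_j$, where
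$$x_j=\int\cos j\theta\,d\mu(\theta),\qquad m_j(y)=\int e^{-ij\theta}\,d\nu_y(\theta).$$
The \emph{depth} of a zero $\rho$ is $-\Re\rho$. Let $c_*$ be the infimum of the depths of the zeros of $G_1$, over all admissible families.
\end{definition}

For $Z\in\ZZ(B)$, let $c(Z)$ be the lower limit of $(1-\beta)/\lam(|t|)$ as $|t|\to\infty$ through zeros $\beta+it$ of $Z$. If there is no such sequence of zeros, put $c(Z)=\infty$.

\begin{theorem}\label{thm2}
For every $B>0$,
$$\min_{Z\in\ZZ(B)}c(Z)=c_*.$$
The minimum is attained by a function satisfying \eqref{eq:Richert} with $\sigma_0=\frac12$. It is also attained, with $\sigma_0=\frac34$, by an Euler product $\prod_p(1-p^{-s})^{-1}$ over a sequence of real numbers $p>1$.
\end{theorem}

Thus \eqref{eq:Richert} implies the region \eqref{eq:VK} for every $c<c_*$ and for no $c>c_*$.

\begin{theorem}\label{thm3}
We have $0.09<c_*<0.411$.
\end{theorem}

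Theorem \ref{thm1} is immediate from Theorems \ref{thm2} and \ref{thm3}. We have not been able to evaluate $c_*$ more precisely. Also, our argument uses compactness, so it gives no explicit threshold for $|t|$.

Several ideas are borrowed. The measure $\mu$ is an exact form of Ford's observation \cite[Lemma 5.1]{F} that the values $\log|\zeta(1+\eta+ijt)|$ should be treated jointly. The passage to a limiting problem and back is in the spirit of Granville and Soundararajan \cite{GS}. The superposition of entire factors at widely separated heights comes from Diamond, Montgomery and Vorhauer \cite{DMV}; see also \cite{Br}. The lower bound in Theorem \ref{thm3} uses the repulsion of a second zero, a device from the work of Heath-Brown \cite{HB2} and Xylouris \cite{X} on Linnik's constant.

Throughout, $\ell=\log\log t$, $\lam=\lam(t)$ and $u=\max(0,-\Re w)$. Functions on $(0,\infty)$ are extended by zero, and null sets are ignored.

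\section{The zero detector}

\begin{lemma}\label{lem:G}
Let $G\in\GG(\tau)$, with $-G'/G=\wh m$.

{\rm(i)} We have $|G(w)|^{\pm1}\ll|w|^2$ for $\Re w\ge1$, and $G(w)\ll(1+|w|)^2e^{\tau u}$ for all $w$.

{\rm(ii)} There is a number $\kappa\le\tau/2$ such that
$$\Re\,\wh m(w)=\kappa-\sum_\rho\Re\frac1{w-\rho}\qquad(\Re w>0),$$
where $\rho$ runs over the zeros of $G$ with multiplicity.
\end{lemma}

\begin{proof}
Integrating $|G'/G|\le1/\Re w$ along the polygon with vertices $1$, $|w|$, $|w|+i\Im w$, $w$ gives the first bound. In the half-plane $\Re w\le1$, the function $e^{\tau w}G(w)(2-w)^{-2}$ has exponential type. It is bounded on the boundary, and is $O(e^{\eps u})$ on the negative real axis for each $\eps>0$. By the Phragm\'en--Lindel\"of principle it is bounded, and (i) follows.

Consequently the zeros satisfy the Blaschke condition $\sum_\rho\Re\frac1{1-\rho}<\infty$. Hadamard's factorization now gives the formula in (ii) with some real $\kappa$. It also gives
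$$\log\Bigl|\frac{G(1-r)}{G(1+r)}\Bigr|=2\kappa r+\log|\mathfrak B(1-r)|\qquad(r>0),$$
where $\mathfrak B$ is the Blaschke product for $\Re w<1$ with zeros $\rho$. By (i), the left side is at most $\tau r+O(\log r)$ for large $r$. A Blaschke product satisfies $\limsup_{r\to\infty}r^{-1}\log|\mathfrak B(1-r)|=0$, so $2\kappa\le\tau$.
\end{proof}

\section{Passage to the limit}

\begin{lemma}\label{lem:limit}
If $Z\in\ZZ(B)$ and $c(Z)<\infty$, then some admissible family has $G_1(-c(Z))=0$.
\end{lemma}

\begin{proof}
Let $t\to+\infty$ through zeros $\beta+it$ with $(1-\beta)/\lam\to c(Z)$. Let $\mu_t$ be the image on $\TT$ of the probability measure $x^{-1-\lam}d\Pi(x)/\log Z(1+\lam)$ under $x\mapsto t\log x$. Let $\omega_t$ be the image on $[0,\infty)\times\TT$ of $\lam x^{-1}\log x\,d\Pi(x)$ under $x\mapsto(\lam\log x,t\log x)$. Then
\begin{equation}\label{eq:omega}
\int e^{-wy-ij\theta}\,d\omega_t=-\lam\frac{Z'}{Z}(1+ijt+\lam w)\qquad(\Re w>0,\ j\ge0).
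\end{equation}
For $j=0$ the right side tends to $1/w$. So, along a subsequence, $\mu_t\to\mu$ weakly, $\omega_t\to\omega$ vaguely, and we may pass to the limit on the left of \eqref{eq:omega}. The case $j=0$ shows that $\omega$ projects to Lebesgue measure. Hence $d\omega=d\nu_y(\theta)\,dy$ with probability measures $\nu_y$. Define $x_j$ and $m_j$ from $\mu$ and $\nu_y$. Since $\log Z(1+\lam)\sim\frac23\ell$,
\begin{equation}\label{eq:size}
\log|Z(1+\lam+ijt)|=\bigl(\tfrac23x_j+o(1)\bigr)\ell .
\end{equation}

Fix $j\ge1$ and $\tau>T(x_j)$. By \eqref{eq:T}, there is $a>0$ with $a^{3/2}+\frac23(1-x_j)<\tau a$. We estimate
$$G_{j,t}(w)=\frac{Z(1+ijt+\lam w)}{Z(1+ijt+\lam)}$$
on the boundary of the rectangle $-a\ell\le\Re w\le1$, $|\Im w|\le\ell^2$, for large $t$.

By \eqref{eq:omega}, $|G_{j,t}'/G_{j,t}|\le2/\Re w$ for $0<\Re w\le2\ell^2$. As in Lemma \ref{lem:G}, this gives $G_{j,t}(w)\ll|w|^4$ on the right side.

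On the left side we use \eqref{eq:Richert}, \eqref{eq:size} and the identity
\begin{equation}\label{eq:scale}
B(a\ell\lam)^{3/2}\log t=a^{3/2}\ell .
\end{equation}
They give $|G_{j,t}(w)|\le e^{\tau a\ell}$.

On the horizontal sides, $\log|G_{j,t}|\le O(\ell)$. To see this, bound $\log|Z(s)|$ by its mean over the circle of radius $\lam$ about $s$. Then use \eqref{eq:Richert} where $\sigma\le1$, and $|Z|\le Z(\sigma)\ll1/(\sigma-1)$ where $\sigma>1$.

It follows that $G_{j,t}(w)e^{\tau w}(2-w)^{-4}\exp(w^2\ell^{-5/2})$ is $O(1)$ on the boundary, and hence in the rectangle. So the $G_{j,t}$ are locally bounded on $\mathbb C$. They converge in $\Re w>0$ by \eqref{eq:omega}. By Vitali's theorem they converge locally uniformly to an entire function $G_j$, which has no zeros in $\Re w>0$ and satisfies $-G_j'/G_j=\wh m_j$ there. Moreover $G_j(w)\ll(1+|w|)^4e^{\tau u}$ for every $\tau>T(x_j)$. Thus $(G_j)$ is admissible. Finally $G_{1,t}((\beta-1)/\lam)=0$, so $G_1(-c(Z))=0$.
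\end{proof}

\section{Truncation and smoothing}

To reverse Lemma \ref{lem:limit}, we must first replace an admissible family by a finite family of well-behaved functions. The three lemmas of this section change $G$ while keeping pointwise control of $m$, which is what positivity requires.

Suppose that $0\le p<q$ and $|a(y)|\le(e^{-py}-e^{-qy})/y$. The majorant has transform $\log\frac{w+q}{w+p}$. Comparing exponential series term by term, we obtain
\begin{equation}\label{eq:major}
\exp(\pm\wh a)=1+\wh\xi_\pm,\qquad|\xi_\pm(y)|\le(q-p)e^{-py}.
\end{equation}

The first lemma plays the part of the fundamental lemma of the sieve.

\begin{lemma}\label{lem:sieve}
If $G\in\GG(\tau)$ and $R\ge2$, then $G(w)/G(w+R)=1+\wh\xi_R(w)$, where
$$|\xi_R(y)|\le7Re^{-R(y-\tau)/4}\qquad(y>\tau).$$
\end{lemma}

\begin{proof}
The logarithm of the quotient is the transform of $m(y)(1-e^{-Ry})/y$. So $|\xi_R|\le R$ by \eqref{eq:major}. Likewise $G(w+2R)/G(w+R)=1+\wh k(w)$ with $|k(y)|\le Re^{-Ry}$.

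Let $\phi\ge0$ be smooth, with integral $1$ and support in $[0,h]$. Put $\tau'=\tau+h$ and $s_R=\xi_R*\phi$. For $y>\tau'$,
$$s_R(y)=\frac1{2\pi i}\int_{\Re w=1}\frac{G(w)}{G(w+R)}\,\wh\phi(w)e^{wy}\,dw.$$
Move the contour to $\Re w=-R/4$. There $|w+R|\ll|w|$ and $\wh\phi(w)\ll e^{hR/4}(1+|w|)^{-6}$. By Lemma \ref{lem:G}(i), the number
$$M=\sup_{R\ge2}\ \sup_{y>\tau'}\ R^{-1}e^{R(y-\tau')/4}|s_R(y)|$$
is therefore finite.

Now $s_R=s_{2R}+k*\phi+k*s_{2R}$. Take $y=\tau'+v/R$ with $v>0$, and split the last convolution according to whether the argument of $s_{2R}$ exceeds $\tau'$. This gives
$$R^{-1}|s_R(y)|\le2Me^{-v/2}+e^{-v}+\bigl(2e^{-v}+4Me^{-v/2}\bigr)\le(6M+3)e^{-v/2}.$$
The left side is also at most $1$, so it is at most $\sqrt{6M+3}\,e^{-v/4}$. Hence $M^2\le6M+3$, and $M<7$. Let $h\to0$.
\end{proof}

\begin{lemma}\label{lem:trunc}
In \eqref{eq:major}, suppose that $0<\eta\le p/2$ and that $|\xi_+(y)|\le(\eta p/q)e^{-2py}$ for $y>\tau$. Then
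$$1+\int_0^\tau\xi_+(y)e^{-wy}\,dy=\exp\bigl(\wh a(w)+\wh b(w)\bigr)\qquad(\Re w\ge0),$$
where $|b(y)|\le\eta e^{-py/2}$.
\end{lemma}

\begin{proof}
Let $r$ be the restriction of $\xi_+$ to $(\tau,\infty)$, and put $k=r+r*\xi_-$. The left side equals $(1-\wh k)\exp\wh a$. By \eqref{eq:major}, $|k(y)|\le\eta e^{-py}$. Take $b=-\sum_{n\ge1}k^{*n}/n$. Then
$$|b(y)|\le e^{-py}\sum_{n\ge1}\frac{\eta^ny^{n-1}}{n!}\le\eta e^{(\eta-p)y}.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $H=1+\wh\xi=\exp\wh a$, where $\xi$ is bounded with support in $[0,\tau]$, and $a(y)\ll e^{-2py}$ with $p>0$. Put
$$H_h(w)=1+\wh\xi(w)\frac{1-e^{-hw}}{hw}.$$
For small $h>0$ we have $H_h=\exp\wh a_h$ with $a_h(y)\ll e^{-py}$. As $h\to0$, uniformly in $y$,
$$ya_h(y)=\frac1h\int_{y-h}^yva(v)\,dv+o(1).$$
\end{lemma}

\begin{proof}
Let $\phi=h^{-1}\mathbf 1_{[0,h]}$, and work in $\Re w\ge-p$. There $\wh a$ is bounded, tends to $0$ at infinity, and has bounded $L^2$ norms on vertical lines. Also $\wh\phi\to1$ boundedly and locally uniformly. Hence
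$$H_h/H=1+(1-e^{-\wh a})(\wh\phi-1)\to1$$
uniformly, and
$$\Delta:=\log(H_h/H)-(\wh\phi-1)\wh a\ll|\wh\phi-1|\,|\wh a|^2 .$$
So $\Delta$ lies in the Hardy space $H^1$ of the half-plane, and its norm tends to $0$ by dominated convergence. Therefore $\Delta=\wh d$ with $\sup_ye^{py}|d(y)|\to0$. Take $a_h=a*\phi+d$.
\end{proof}

\section{A factor with a prescribed zero}

\begin{lemma}\label{lem:finite}
Let $c>c_*$. There are $J\ge1$ and $\delta_0\in(0,1)$, and for $1\le j\le J$ there are complex numbers $\alpha_j$ with $|\alpha_j|<1$ and functions $a_j(y)\ll e^{-\delta_0y}$, with the following properties.

{\rm(i)} For all $\theta$ and $y$,
$$1+2\Re\sum_{j\le J}\alpha_je^{ij\theta}\ge\delta_0,\qquad1+2\Re\sum_{j\le J}ya_j(y)e^{ij\theta}\ge\delta_0.$$

{\rm(ii)} $H_j=\exp\wh a_j$ is entire, and $H_j(w)-1\ll e^{\tau_ju}/(1+|w|)$ for some $\tau_j$ with $0\le\tau_j<T(\Re\alpha_j)$.

{\rm(iii)} $H_1$ has a zero $w_0$ of depth less than $c$.
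\end{lemma}

\begin{proof}
Take an admissible family in which $G_1$ has a zero of depth $d<c$. Choose $\kappa\in(0,1)$ with $d/\kappa<c$. Since $T(\kappa^3x)^3=\kappa^3T(x)^3+\frac92(1-\kappa^3)$, we may fix $\eps>0$ such that
\begin{equation}\label{eq:room}
d/\kappa+2\eps<c,\qquad\kappa T(x)+2\eps<T(\kappa^3x)\quad(-1\le x\le1).
\end{equation}
Put $G_j^*(w)=G_j(\kappa(w+\eps+\eps j^2))$. Then $G_j^*\in\GG(\kappa T(x_j))$, and $G_1^*$ has a zero of depth less than $c$.

Let $R$ be a large integer. We have $G_j^*(w)/G_j^*(w+R)=\exp\wh{a_j^*}(w)$, where
$$ya_j^*(y)=e^{-\eps y}(1-e^{-Ry})\,e^{-\eps j^2y}m_j(y/\kappa).$$
The numbers $e^{-\eps j^2y}m_j(y/\kappa)$ are the Fourier coefficients of the convolution of $\nu_{y/\kappa}$ with a heat kernel. Hence
$$1+2\Re\sum_{j\ge1}ya_j^*(y)e^{ij\theta}\ge1-e^{-\eps y}(1-e^{-Ry})\gg R^{-1}.$$
For the last step, treat $y\le1/R$ and $y\ge1/R$ separately. Since $|ya_j^*(y)|\le Rye^{-\eps j^2y}\le R/(\eps j^2)$, the terms with $j>R^3$ contribute $O(R^{-2})$.

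For $j\le R^3$, apply Lemma \ref{lem:trunc} to $a_j^*$ with $p=\eps$, $q=R+\eps$ and $\tau=\kappa T(x_j)+\eps$. By Lemma \ref{lem:sieve} we may take $\eta\ll R^2e^{-\eps R/4}$, uniformly in $j$. We obtain entire functions $H_j^*=\exp(\wh{a_j^*}+\wh b_j)$ such that, for large $R$,
\begin{equation}\label{eq:slack}
1+2\Re\sum_{j\le R^3}y\bigl(a_j^*(y)+b_j(y)\bigr)e^{ij\theta}\gg R^{-1}.
\end{equation}

On compact sets, Lemma \ref{lem:sieve} gives $H_1^*(w)=G_1^*(w)/G_1^*(w+R)+O(e^{-\eps R/4})$. Also $G_1^*(R)\ll R^2$, and $G_1^*(w+R)/G_1^*(R)\to1$ because the logarithmic derivative is $O(1/R)$ there. So $G_1^*(R)H_1^*\to G_1^*$ locally uniformly. By Hurwitz's theorem we can fix $R$ so that \eqref{eq:slack} holds and $H_1^*$ has a zero of depth less than $c$.

For $j\le R^3$, let $H_j=\exp\wh a_j$ be obtained from $H_j^*$ by Lemma \ref{lem:smooth}, with a small $h\le\eps$. Averaging \eqref{eq:slack} gives the second inequality in (i). Hurwitz's theorem gives (iii). The estimate in (ii) holds with $\tau_j=\kappa T(x_j)+2\eps$.

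Finally, take $J\ge R^3$, set $a_j=0$ and $\tau_j=0$ for $R^3<j\le J$, and put
$$\alpha_j=\kappa^3\Bigl(1-\frac j{J+1}\Bigr)\int e^{-ij\theta}\,d\mu(\theta).$$
The Fej\'er kernel is non-negative, so the first expression in (i) is at least $1-\kappa^3$. By \eqref{eq:room}, $\tau_j<T(\Re\alpha_j)$ for all $j\le J$ once $J$ is large.
\end{proof}

Write
$$\Phi(\sigma,t)=B\max(0,1-\sigma)^{3/2}\log t+\tfrac23\log\log t.$$

\begin{lemma}\label{lem:block}
Let $B>0$ and $c>c_*$, and take $J$ and $w_0$ from Lemma \ref{lem:finite}. There is $\delta\in(0,1)$ such that, for every large $t$, some real function $U$ on $(0,\infty)$ has the following properties.

{\rm(i)} $U(v)\ge-1+\delta$, $U(v)\to0$ as $v\to\infty$, and $U(v)\ll v/\ell$ uniformly in $t$.

{\rm(ii)} The function $F(s)=\exp\int_0^\infty U(v)e^{-(s-1)v}\,dv/v$ extends to an entire function. It has no zeros in $\sigma\ge1$, and $F(1+it+\lam w_0)=0$.

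{\rm(iii)} For $\sigma\ge0$ we have $\log|F(s)|\le(1-\delta)\Phi(\sigma,t)$. If also $|\Im s|\notin[t/2,(J+1)t]$, then $|F(s)-1|\le t^{-1/2}$.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1)$ with $\tau_j+\eps<T(\Re\alpha_j)$ for all $j$. Put
$$R=\ell^2,\qquad S=\frac1{\lam\ell},\qquad g_j(y)=\alpha_j\frac{e^{-Ry}-e^{-Sy}}y.$$
Then $\log S\sim\frac23\ell$, and
$$\exp\wh g_j=\Bigl(\frac{w+S}{w+R}\Bigr)^{\alpha_j}=1+\wh\xi_j,\qquad|\xi_j(y)|\le Se^{-Ry}.$$
Apply Lemma \ref{lem:trunc} with $p=1$, $q=S$, $\tau=\eps$ and $\eta=S^2e^{-(R-2)\eps}=o(1)$. It gives
$$C_j(w):=1+\int_0^\eps\xi_j(y)e^{-wy}\,dy=\exp(\wh g_j+\wh b_j),\qquad|b_j(y)|\le\eta e^{-y/2}.$$
With $y=\lam v$, define
$$U(v)=2\Re\sum_{j\le J}y\bigl(a_j(y)+g_j(y)+b_j(y)\bigr)e^{ijtv}.$$

By Lemma \ref{lem:finite}(i), the terms in $a_j$ and the terms in $g_j$ each contribute at least $-1+\delta_0$. The former are $o(1)$ for $y\le1/\ell$, and the latter are $o(1)$ for $y\ge1/\ell$. The terms in $b_j$ are always $o(1)$. Also $U(v)\ll Sy=v/\ell$, and $U$ decays exponentially. This proves (i). Writing $F_j=C_jH_j$, we have
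\begin{equation}\label{eq:prod}
F(s)=\prod_{j\le J}F_j\Bigl(\frac{s-1-ijt}\lam\Bigr)\,\overline{F_j\Bigl(\frac{\bar s-1-ijt}\lam\Bigr)},
\end{equation}
and (ii) follows.

The function $g_j$ has total variation at most $2S$ and $L^1$ norm at most $\log S$. So $\xi_j=\sum_{n\ge1}g_j^{*n}/n!$ has total variation at most $2S^2$, and $C_j(w)-1\ll S^2e^{\eps u}/|w|$. For $\sigma\ge0$, the arguments in \eqref{eq:prod} have $u\le1/\lam=o(\log t)$. Hence a factor in \eqref{eq:prod} is $1+O(t^{-2/3})$ whenever the corresponding distance $|\Im s\mp jt|$ is at least $t/2$. This proves the second part of (iii). For the first part, at most one factor remains to be estimated.

Let $x=\Re\alpha_j$. We claim that, uniformly in $t$ and $w$,
$$C_j(w)\ll e^{\eps u}\Bigl(\frac{S+|w|}{R+|w|}\Bigr)^{x}.$$
For $\Re w\ge0$ this follows from $C_j=\exp(\wh g_j+\wh b_j)$. In $\Re w\le0$, the function $C_j(w)e^{\eps w}\bigl(\frac{R-w}{S-w}\bigr)^x$ is holomorphic and bounded. It is $O(1)$ on the boundary, hence throughout, and the claim follows.

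Combine the claim with Lemma \ref{lem:finite}(ii). Treating $0\le x<1$ and $-1<x<0$ separately, we get
$$F_j(w)\ll e^{\eps u}\Bigl(\frac{S+|w|}{R+|w|}\Bigr)^{x}\Bigl(1+\frac{e^{\tau_ju}}{1+|w|}\Bigr)\ll e^{\eps u}+RS^xe^{(\tau_j+\eps)u}.$$
Write $u=a\ell$. Then
$$\log|F_j(w)|\le\max\bigl(\eps a,\ \tfrac23x+(\tau_j+\eps)a\bigr)\,\ell+o(\ell),$$
while $\Phi(\sigma,t)=(a^{3/2}+\frac23)\ell$ by \eqref{eq:scale}. We have $x<1$, $\eps<T(0)$ and $\tau_j+\eps<T(x)$. By \eqref{eq:T}, the ratio of the maximum to $a^{3/2}+\frac23$ is therefore less than $1$ for every $a\ge0$. This ratio tends to $0$ as $a\to\infty$, so it is at most $1-2\delta$ if $\delta$ is small. This proves (iii).
\end{proof}

\section{The proof of Theorem 2}

By Lemma \ref{lem:limit}, $c(Z)\ge c_*$ for every $Z\in\ZZ(B)$. It remains to construct functions with $c(Z)\le c_*$. To obtain an Euler product we use the following theorem of Broucke and Vindas \cite[Theorem 1.2]{BV}.

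\begin{lemma}\label{lem:BV}
Let $\Pi$ be non-decreasing, right-continuous and unbounded, with $\Pi(1)=0$ and $\Pi(x)\ll x/\log x$. There is a sequence of real numbers $p>1$ whose counting function satisfies $|\pi(x)-\Pi(x)|\le2$, and such that for all real $t$ and all $x\ge1$,
$$\sum_{p\le x}p^{-it}-\int_1^xv^{-it}\,d\Pi(v)\ll\sqrt x+\sqrt{\frac{x\log(|t|+1)}{\log(x+1)}}.$$
\end{lemma}

Put $r(\sigma,t)=(\log t)^{1-\sigma}\log\ell$. Treating $1-\sigma\le1/\ell$ and $1-\sigma\ge1/\ell$ separately, we see that
\begin{equation}\label{eq:r}
r(\sigma,t)=o(\Phi(\sigma,t))\qquad(t\to\infty),
\end{equation}
uniformly for $\frac34\le\sigma\le1$.

For $k\ge1$, apply Lemma \ref{lem:block} with $c=c_*+1/k$ and $t=t_k$. Denote the resulting objects by $J_k$, $w_k$, $\delta_k$, $U_k$, $F_k$; the first three do not depend on $t_k$. Put
$$I_k=[t_k/2,(J_k+1)t_k],\qquad W_k(v)=1-e^{-v}+\sum_{i\le k}U_i(v).$$
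We choose $t_1,t_2,\dots$ in turn, so large that
\begin{enumerate}
\item[(a)] the $I_k$ are disjoint, $t_k\ge4^k$, $\lam(t_k)|w_k|\le1$ and $|U_k(v)|\le2^{-k}v$;
\item[(b)] $r(\sigma,t)\le\delta_k\Phi(\sigma,t)/k$ for $t\ge t_k/2$ and $\frac34\le\sigma\le1$;
\item[(c)] $W_k(v)\ge\eta_k\min(v,1)$ for some $\eta_k>0$.
\end{enumerate}
Only (c) needs comment. It holds for $W_0$. Given $W_{k-1}$, choose $V$ so that $W_{k-1}(v)\ge1-\delta_k/2$ for $v\ge V$. Then $W_k(v)\ge\delta_k/2$ for $v\ge V$. For $v\le V$ and large $t_k$, Lemma \ref{lem:block}(i) gives $|U_k(v)|\le\frac12\eta_{k-1}\min(v,1)$. So (c) holds for $W_k$.

Let $W=\lim W_k\ge0$ and $d\Pi(x)=W(\log x)\,dx/\log x$. By (a) and dominated convergence, the associated zeta function is
$$Z_0(s)=\frac s{s-1}\prod_{k\ge1}F_k(s).$$
By Lemma \ref{lem:block}, the product converges locally uniformly in $\sigma>0$ and has no zeros in $\sigma\ge1$. For $\frac12\le\sigma\le1$ and $t\ge3$, the same lemma gives
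\begin{equation}\label{eq:Z0}
\log|Z_0(\sigma+it)|\le O(1)+\begin{cases}(1-\delta_k)\Phi(\sigma,t)&\text{if }t\in I_k,\\0&\text{if }t\notin\bigcup_kI_k,\end{cases}
\end{equation}
uniformly in $k$. So $Z_0\in\ZZ(B)$, with $\sigma_0=\frac12$. The zeros $1+it_k+\lam(t_k)w_k$ show that $c(Z_0)\le c_*$.

The Wiener--Ikehara theorem, applied to $-Z_0'/Z_0$, gives $\Pi(x)\sim x/\log x$. Take the sequence provided by Lemma \ref{lem:BV}, and put $Z(s)=\prod_p(1-p^{-s})^{-1}$. Then
$$\log\frac{Z(s)}{Z_0(s)}=\int_1^\infty x^{-s}\,d(\pi-\Pi)(x)+\sum_p\sum_{n\ge2}\frac{p^{-ns}}n.$$
The right side is holomorphic in $\sigma>\frac12$, so $Z$ and $Z_0$ have the same zeros and pole there.

Let $\frac34\le\sigma\le1$, let $t$ be large, and put $X=\log t$. The double sum is $O(1)$. The range $x\le X$ of the integral contributes $O(X^{1-\sigma}\log\log X)$ trivially. For $x\ge X$ the error in Lemma \ref{lem:BV} is $O(\sqrt{xX})$, so by partial summation this range contributes $O(X^{1-\sigma})$. Thus $\log(Z/Z_0)\ll r(\sigma,t)$.

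By \eqref{eq:r}, \eqref{eq:Z0} and (b), we conclude that $\log|Z(\sigma+it)|\le\Phi(\sigma,t)+O(1)$ for all large $t$, and hence for all $t\ge3$. This is \eqref{eq:Richert} with $\sigma_0=\frac34$, and Theorem \ref{thm2} is proved.

\section{The functions $f$, $E$ and $D_k$}

Let $f(y)=(1-y)\cos\pi y+\pi^{-1}\sin\pi y$ on $[0,1]$, and $f=0$ elsewhere. On $[0,1]$ it decreases from $1$ to $0$ and satisfies $f''+\pi^2f=2\pi\sin\pi y$. Hence
\begin{equation}\label{eq:E}
E(z):=\int_0^1f(y)e^{zy}\,dy=-\frac z{z^2+\pi^2}+\frac{2\pi^2(1+e^z)}{(z^2+\pi^2)^2}.
\end{equation}
In particular $\Re E(i\gamma)\ge0$ for real $\gamma$, so $f(|y|)$ is positive definite. By the minimum principle,
\begin{equation}\label{eq:pos}
\Re E(z)\ge0\qquad(\Re z\le0).
\end{equation}
We have $E(0)=4/\pi^2$ and $E'(0)=1/\pi^2$. With error at most $10^{-5}$,
\begin{equation}\label{eq:values}
\begin{aligned}
E(1)&=0.52922,& E'(1)&=0.15047,\\
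E(3.3)&=1.12867,& E(4.3)&=1.68174.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:explicit}
If $G\in\GG(\tau)$, $-G'/G=\wh m$ and $z\in\mathbb C$, then
$$\Re\int_0^1m(y)f(y)e^{zy}\,dy\le\frac\tau2-\sum_{G(\rho)=0}\Re E(z+\rho).$$
\end{lemma}

\begin{proof}
For $a,b\in L^1\cap L^2(0,\infty)$, Parseval's formula for the Hermitian extensions reads
$$\Re\int_0^\infty a\bar b\,dy=\frac1\pi\int_{-\infty}^\infty\Re\,\wh a(iv)\,\Re\,\wh b(iv)\,dv.$$
Take $a=m(y)e^{-y}$ and $b=f(y)e^{(\bar z+1)y}$. By \eqref{eq:E}, $\Re\,\wh b(iv)\ll(1+v^2)^{-1}$, and by Fourier inversion its integral is $\pi$.

Insert Lemma \ref{lem:G}(ii) with $w=1+iv$. The sum over $\rho$ has positive terms and is bounded in $v$, so we may integrate term by term. The same Parseval formula, with $a=e^{(\rho-1)y}$, evaluates each term as $\Re E(z+\rho)$.
\end{proof}

We use the trigonometric polynomial
$$P(\theta)=\tfrac1{36}\bigl|1+3e^{i\theta}+4e^{2i\theta}+3e^{3i\theta}+e^{4i\theta}\bigr|^2=\sum_np_ne^{in\theta}.$$
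Here $P(0)=4$, $p_{-n}=p_n$, $36(p_0,\dots,p_4)=(36,30,17,6,1)$, and $p_n=0$ for $n\ge5$. For $k\ge1$ put
$$D_k(z)=(p_{k-1}+p_{k+1})E(z)-p_kE(z+1).$$

\begin{lemma}\label{lem:D}
For $k\ge1$, $0\le x\le3.3$ and real $\gamma$,
$$\Re D_k(x+i\gamma)\ge-\frac{p_k}{20}-\frac x{55}.$$
\end{lemma}

\begin{proof}
We may assume that $k\le5$. Both sides are bounded and harmonic in the strip, so it suffices to treat $x=0$ and $x=3.3$. By symmetry we may take $\gamma\ge0$. Put $e_k=p_{k-1}+p_{k+1}-\frac74p_k$, so that
$$36(e_1,\dots,e_5)=(0.5,\ 6.25,\ 7.5,\ 4.25,\ 1).$$

For $x=0$, write
$$p_{k-1}+p_{k+1}-p_ke^y=e_k+\tfrac34p_k(1-y)-p_k\bigl(e^y-1-\tfrac34y\bigr).$$
Both $f(|y|)$ and $f(|y|)\max(0,1-|y|)$ are positive definite, and $e^y-1-\frac34y\ge0$. Therefore
$$\Re D_k(i\gamma)\ge-p_k\bigl(E(1)-E(0)-\tfrac34E'(0)\bigr)\ge-0.048p_k.$$

For $x=3.3$, put $d_k(\gamma)=36\,\Re D_k(3.3+i\gamma)$. We must show that $d_1,\dots,d_5$ are at least
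\begin{equation}\label{eq:need}
-3.66,\quad-3.01,\quad-2.46,\quad-2.21,\quad-2.16,
\end{equation}
respectively. With $V=\Re E(3.3+i\gamma)$ and $V^*=\Re E(4.3+i\gamma)$, the five functions are
$$53V-30V^*,\quad36V-17V^*,\quad18V-6V^*,\quad6V-V^*,\quad V.$$

By \eqref{eq:E}, $\Re E(x+i\gamma)$ lies between the two numbers
$$\frac{-x(x^2+\gamma^2+\pi^2)\pm2\pi^2(1+e^x)}{(x^2+(\gamma-\pi)^2)(x^2+(\gamma+\pi)^2)}.$$
For $\gamma\ge\pi$ the lower one increases with $\gamma$, and the upper one decreases while it is positive. So $V\ge-0.045$ and $V^*\le0.024$ for $\gamma\ge4\pi$, which gives \eqref{eq:need} in this range.

For $0\le\gamma\le4\pi$ we interpolate between the following values of \eqref{eq:E}, each with error at most $10^{-4}$.
$$
\begin{array}{c|rr}
2\gamma/\pi&V&V^*\\ \hline
0&1.1287&1.6817\\
1&0.8882&1.2568\\
2&0.3491&0.3314\\
3&-0.1153&-0.3976\\
4&-0.2733&-0.5410\\
5&-0.1828&-0.2739\\
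6&-0.0480&-0.0093\\
7&0.0031&0.0464\\
8&-0.0129&-0.0188
\end{array}
$$
At these points $d_1,\dots,d_5$ are at least $-2.28$, $-1.94$, $-1.68$, $-1.11$, $-0.28$. We also need the elementary integrals
$$\int_0^1y^2f(y)e^{3.3y}\,dy<0.21,\qquad\int_0^1y^2f(y)e^{3.3y}\bigl(e^y-\tfrac74\bigr)^2dy<0.019.$$
By the Cauchy--Schwarz inequality,
$$|d_k''(\gamma)|\le36\bigl(0.21e_k+\sqrt{0.21\cdot0.019}\,p_k\bigr)<2.4.$$
Linear interpolation with step $\pi/2$ therefore has error at most $2.4\pi^2/32<0.75$. This proves \eqref{eq:need}.
\end{proof}

\begin{lemma}\label{lem:main}
For $0\le x\le3.3$,
$$E(0)+\tfrac53E(x)-E(x+1)\ge0.5438+\frac x{55}.$$
\end{lemma}

\begin{proof}
Let $\Psi(x)$ be the left side minus the right side. By \eqref{eq:values}, $\Psi(0)>0.007$, $\Psi'(0)>0.0002$ and $\Psi(3.3)>0.0008$. For $n\ge2$,
$$\Psi^{(n)}(0)=\int_0^1y^nf(y)\bigl(\tfrac53-e^y\bigr)\,dy,$$
and so $\Psi^{(n+1)}(0)\le\Psi^{(n)}(0)\log\frac53$. Thus, for some $N$, the Taylor coefficients of $\Psi$ are non-negative up to index $N$ and negative afterwards. Then $x^{-N}\Psi(x)$ decreases for $x>0$, and it is positive at $x=3.3$.
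\end{proof}

\section{The proof of Theorem 3}

The next lemma contains all that we need about the measure $\mu$.

\begin{lemma}\label{lem:cost}
Let $Q(\theta)=\sum_nq_ne^{in\theta}$ be a non-negative trigonometric polynomial with $q_{-n}=q_n\ge0$. For any admissible family,
$$\sum_{n\ge1}q_nT(x_n)\le\bigl(\tfrac9{16}\,Q(0)\,(Q(0)-q_0)^2\bigr)^{1/3}.$$
\end{lemma}

\begin{proof}
We have $2\sum_{n\ge1}q_n=Q(0)-q_0$ and $2\sum_{n\ge1}q_n(1-x_n)=Q(0)-\int Q\,d\mu\le Q(0)$. Apply H\"older's inequality.
\end{proof}

\subsection*{The lower bound}
Put $c=0.09001$, suppose that $c_*<c$, and let $\eps>0$ be small. Choose an admissible family in which $G_1$ has a zero $-d+i\gamma_0$ with $d<\min(c,c_*+\eps)$.

For each $k$ the family $(G_{jk})_{j\ge1}$ is admissible, as we see by mapping the measures under $\theta\mapsto k\theta$. So every zero of every $G_k$ has depth at least $c_*$.

Replace $G_j(w)$ by $G_j(cw+c-d+ij\gamma_0)$. This replaces $m_j(y)$ by
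$$e^{-(c-d)y/c}\,e^{-ij\gamma_0y/c}\,m_j(y/c).$$
These are again the Fourier coefficients of a probability measure, namely a mixture of a rotation of $\nu_{y/c}$ with the uniform measure. We keep the names $G_j$, $m_j$, $\nu_y$ for the new objects. Now $G_j\in\GG(cT(x_j))$, $G_1(-1)=0$, and all zeros have depth at least $1-\eps/c$.

Remove one copy of the zero $-1$ of $G_1$. Let $\Lambda_0\le\infty$ be the infimum of the depths of the remaining zeros of all the $G_j$, and put $\Lambda=\min(\Lambda_0,4.3)$. Define
$$S(n,\gamma)=\int_0^1f(y)e^{\Lambda y}\int\cos(n\theta+\gamma y)\,d\nu_y(\theta)\,dy.$$
Then $S(-n,-\gamma)=S(n,\gamma)$ and $S(0,\gamma)=\Re E(\Lambda+i\gamma)$. By Lemma \ref{lem:explicit},
\begin{equation}\label{eq:S}
S(n,\gamma)\le\tfrac12cT(x_n)-\sum_{G_n(\rho)=0}\Re E(\Lambda-i\gamma+\rho)\qquad(n\ge1).
\end{equation}
By \eqref{eq:pos}, any of the remaining zeros may be omitted from this sum.

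Suppose first that $\Lambda=4.3$. Take
$$Q(\theta)=\tfrac1{28}\bigl|1+2e^{i\theta}+3e^{2i\theta}+3e^{3i\theta}+2e^{4i\theta}+e^{5i\theta}\bigr|^2,$$
for which $q_0=1$, $2q_1=\frac{25}{14}$ and $Q(0)=\frac{36}7$. We have $\sum_nq_nS(n,0)\ge0$. Keeping only the zero $-1$ in \eqref{eq:S} and using Lemma \ref{lem:cost}, we find that
$$\tfrac{25}{14}E(3.3)-E(4.3)\le3.676\,c<0.331.$$
By \eqref{eq:values} the left side exceeds $0.333$, a contradiction.

Suppose now that $\Lambda<4.3$. Then some $G_k$ has a remaining zero $\rho'=-\Lambda'+i\gamma$ with $\Lambda\le\Lambda'\le\Lambda+\eps$. Since $P(\theta)(1+\cos(k\theta+\gamma y))\ge0$,
$$\sum_np_nS(n,0)+\sum_np_nS(n+k,\gamma)\ge0.$$
Apply \eqref{eq:S}. Keep the zero $-1$ wherever it occurs, and keep $\rho'$ only in the term $n=0$ of the second sum. Write $x=\Lambda-1$. Apart from the terms in $T$, the first sum is at most $E(x+1)-\frac53E(x)$. In the second sum, $\rho'$ contributes $-E(\Lambda-\Lambda')$, while $S(0,\gamma)$ and the zero $-1$ together contribute $-\Re D_k(x+i\gamma)$.

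The terms in $T$ add up to $c\sum_{n\ge1}q_nT(x_n)$, where now $Q(\theta)=P(\theta)(1+\cos k\theta)$. Here $Q(0)=8$ and $q_0=1+p_k$. By Lemma \ref{lem:cost}, their total is at most
$$c\bigl(\tfrac92(7-p_k)^2\bigr)^{1/3}\le0.54379\Bigl(1-\frac{2p_k}{21}\Bigr)\le0.54379-\frac{p_k}{20}.$$
Therefore
$$E(\Lambda-\Lambda')+\tfrac53E(x)-E(x+1)+\Re D_k(x+i\gamma)\le0.54379-\frac{p_k}{20}.$$
We have $-\eps/c\le x\le3.3$, and $E'$ is bounded in $\Re z\le5$. So Lemmas \ref{lem:D} and \ref{lem:main} show that the left side is at least $0.5438-p_k/20-O(\eps)$, with an absolute implied constant. For small $\eps$ this is a contradiction. Hence $c_*\ge0.09001$.

\subsection*{The upper bound}
The function
$$G(w)=1+\frac12\int_0^1\frac{1-e^{-wy}}{y^{3/2}}\,dy=1-\sum_{n\ge1}\frac{(-w)^n}{(2n-1)\,n!}$$
is entire of type at most $1$, and has positive real part in $\Re w\ge0$. On $(0,\infty)$ its derivative is completely monotone, and hence so is $1/G$. As $G(0)=1$, Bernstein's theorem shows that $1/G$ is the Laplace transform of a probability measure $\varpi$ on $[0,\infty)$.

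Integration by parts gives $2wG'=G-e^{-w}$. Thus
$$-\frac{G'}{G}=-\frac{1-e^{-w}/G}{2w}=\wh m,\qquad m(y)=-\tfrac12\varpi\bigl((y-1,\infty)\bigr)\in[-\tfrac12,0].$$

Let $\mu$ be the point mass at $\pi$, so that $\tau:=T(x_1)=9^{1/3}$. Put
$$d\nu_y=\bigl(1+2m(y/\tau)\cos\theta\bigr)\frac{d\theta}{2\pi},\qquad G_1(w)=G(\tau w),\qquad G_j=1\quad(j\ge2).$$
This family is admissible. The terms $n\le4$ of the series show that $G(-0.8545)<0$, so $G$ has a zero in $(-0.8545,0)$. Hence $c_*<0.8545\cdot9^{-1/3}<0.411$, and Theorem \ref{thm3} is proved.

\end{document}
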